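\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tq}{\mathbb{T}_q}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\pred}{\mathfrak{p}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\Mult}{\mathfrak{M}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\Toe}{\mathsf{T}}
\newcommand{\chr}{\mathbf{1}}

\begin{document}

\title[$L^p$ multipliers of the flow Laplacian]{A characterisation of the $L^p$ spectral multipliers of the flow Laplacian, and Riesz transforms of fractional order}
\author{Claude}
\date{Autonomous unpublished manuscript}

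\begin{abstract}
Let $\opL$ be the flow Laplacian on a flow tree and let $p\in(1,\infty)$. We characterise, by a square function inequality on $\ZZ$, the functions $F$ such that $F(\opL)$ is $L^p$ bounded on every flow tree, and we determine the trees that have no other multipliers. These include all homogeneous trees other than $\ZZ$. Up to the endpoints of the range of $p$, the inequality is equivalent to two scalar conditions on $F$; at the endpoints it is not. A Marcinkiewicz multiplier theorem follows. We also show that the Riesz transform $\nabla^\gamma\opL^{-\gamma/2}$ of order $\gamma\geq1$ is $L^p$ bounded on every flow tree if and only if $\gamma<1+\min\{1/2,1/p\}$. Finally, we compute the optimal smoothness threshold for $L^1$ bounds on each flow tree, and find that it takes every value in $[1/2,3/2]$. These results sharpen theorems of Martini, Santagati, Tabacco and Vallarino.
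\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the results}
Let $T$ be a locally finite tree, with distance $d$, in which a boundary point $\omega_*$ has been singled out. Each vertex $x$ has one neighbour $\pred(x)$ in the direction of $\omega_*$; the other neighbours are its \emph{successors}. We write $y<x$ if $x=\pred^n(y)$ for some $n\geq1$. As in \cite{MSTV}, $(T,m)$ is called a \emph{flow tree} if $m:T\to(0,\infty)$ satisfies $m(x)=\sum_{\pred(y)=x}m(y)$ for all $x$. We regard $m$ as a measure. The shift, the flow gradient and the flow Laplacian are
\[
\Sigma f=f\circ\pred,\qquad \nabla=I-\Sigma,\qquad \opL=\tfrac12\nabla^*\nabla=I-\tfrac12(\Sigma+\Sigma^*),
\]
and the spectrum of $\opL$ is $[0,2]$. In the homogeneous tree $\Tq$ each vertex has $q$ successors of equal measure. For $q=1$ this is $\ZZ$, with its Laplacian $\Delta_\ZZ$.

Extending the results of \cite{HS,LMSTV} on $\Tq$, Martini, Santagati, Tabacco and Vallarino \cite[Theorems 1.1--1.3]{MSTV} proved three bounds on arbitrary flow trees. The Riesz transform $\nabla\opL^{-1/2}$ is bounded on $L^p(m)$ for $p\in(1,\infty)$. The operator $F(\opL)$ is bounded on $L^1(m)$ if $F$ is in the Sobolev space $L^2_s(\RR)$ with $s>3/2$. It is bounded on $L^p(m)$, $p\in(1,\infty)$, if $F$ satisfies a Mihlin--H\"ormander condition of order $s>3/2$ at the points $0$ and $2$. They asked whether less smoothness suffices for $p\in(1,\infty)$, what the optimal threshold is on a given tree, and whether it can lie strictly between $1/2$ and $3/2$ \cite[Section 1.3]{MSTV}.

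The later work on these operators known to us concerns weak type and Hardy space bounds. Conde Alonso, Martini and Vallarino removed the local doubling hypothesis under which such bounds were obtained in \cite{MSTV} (see the account in \cite[Section 1]{Liu}). A universal weak type $(1,1)$ constant for the Riesz transform is given in \cite[Corollary 6.5]{BS}, and Liu \cite{Liu} showed that its adjoint is not of weak type $(1,1)$ on $\Tq$, $q\geq2$. Here we look for conditions that are both necessary and sufficient for strong type bounds.

Let $\Mult_p(T,m)$ be the space of bounded Borel functions $F$ on $[0,2]$ such that $F(\opL)$ is bounded on $L^p(m)$. Set
\[
M_F(\theta)=F(1-\cos\theta),\qquad k_F(n)=\frac1{2\pi}\int_{-\pi}^\pi M_F(\theta)\,e^{in\theta}\,d\theta ,
\]
so that $F(\Delta_\ZZ)$ is the convolution by $k_F$. Let $\Delta_+$ be the Laplacian on $\NN_+=\{1,2,\dots\}$ with Dirichlet condition at $0$. By odd reflection, $F(\Delta_+)$ has the matrix
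\begin{equation}\label{f:reflection}
F(\Delta_+)(b,a)=k_F(b-a)-k_F(a+b),\qquad a,b\in\NN_+.
\end{equation}
For a matrix $A$ indexed by $\NN_+$ and $j\in\ZZ$, let $A_j$ be its translate: $A_j(t,u)=A(t-j,u-j)$ if $t,u>j$, and $A_j(t,u)=0$ for all other $t,u\in\ZZ$. We denote by $[A]_p\in[0,\infty]$ the best constant in
\begin{equation}\label{f:square}
\Big\|\Big(\sum_{j\in\ZZ}|A_j\phi_j|^2\Big)^{1/2}\Big\|_{\ell^p(\ZZ)}\leq[A]_p\,\Big\|\Big(\sum_{j\in\ZZ}|\phi_j|^2\Big)^{1/2}\Big\|_{\ell^p(\ZZ)}.
\end{equation}

To measure how much a tree branches, call a vertex $y$ \emph{light} if $m(y)\leq m(\pred(y))/2$, and set
\[
\br(N)=\sup_{x\in T}\frac{m(\{y<x: d(x,y)\leq N,\ y\text{ light}\})}{m(x)},\qquad \rho(T,m)=\inf_{N\geq1}\frac{\br(N)}{N}.
\]
Then $0\leq\br(N)\leq N$. On $\ZZ$ we have $\br(N)=0$, while $\br(N)=N$ on $\Tq$ for $q\geq2$.

\begin{theorem}\label{t:main}
Let $(T,m)$ be a flow tree and $p\in(1,\infty)$. For every bounded Borel function $F$,
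\begin{equation}\label{f:main}
\|F(\Delta_\ZZ)\|_{p\to p}\leq\|F(\opL)\|_{p\to p}\lesssim_p[F(\Delta_+)]_p .
\end{equation}
Assume moreover that $p\neq2$.
\begin{enumerate}
\item $\Mult_p(T,m)=\{F:[F(\Delta_+)]_p<\infty\}$ if and only if $\rho(T,m)>0$. In this case
\[
[F(\Delta_+)]_p\lesssim_p\rho(T,m)^{-1}\|F(\opL)\|_{p\to p}.
\]
\item $\Mult_p(T,m)=\Mult_p(\ZZ)$ if and only if $\sup_N\br(N)<\infty$.
\end{enumerate}
\end{theorem}

In particular, an $L^p$ bound for $F(\opL)$ on a single tree $\Tq$ with $q\geq2$ implies a comparable bound on every flow tree. The transference theorem of \cite{MSTV} requires instead a bound uniform in $q$, and $F\in L^2_s(\RR)$ with $s>3/2$.

We next express \eqref{f:square} in scalar terms. Put $\sigma(p)=|1/p-1/2|$. For a $2\pi$-periodic function $G$, let $\|G\|_{(p,r)}$ be its norm as a Fourier multiplier from $\ell^p(\ZZ)$ to $\ell^r(\ZZ)$. Consider the conditions
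\begin{gather}
\|M_F\|_{(p,p)}<\infty,\tag{$\mathrm F_p$}\\
\sup_{h\neq0}|h|^{-\sigma(p)}\,\|M_F(\cdot+h)-M_F\|_{(p,2)}<\infty.\tag{$\mathrm H_p$}
\end{gather}

\begin{theorem}\label{t:scalar}
Let $(T,m)$ be a flow tree and $p\in(1,2)$.
\begin{enumerate}
\item If $\rho(T,m)>0$, then every $F\in\Mult_p(T,m)$ satisfies $(\mathrm F_p)$ and $(\mathrm H_p)$.
\item If $F$ satisfies $(\mathrm F_p)$ and $(\mathrm H_p)$, then $F\in\Mult_r(T,m)$ for all $r\in(p,p')$.
\item There is a function $F$ satisfying $(\mathrm F_p)$ and $(\mathrm H_p)$ such that $F\notin\Mult_p(T,m)$ whenever $\rho(T,m)>0$.
\end{enumerate}
\end{theorem}

Thus, when $\rho(T,m)>0$, the two conditions determine, for every $F$, the interior of the interval of exponents for which $F(\opL)$ is bounded. By (iii), they do not decide its endpoints. For the combinatorial Laplacian on a homogeneous tree, which has a spectral gap and only holomorphic $L^p$ multipliers for $p\neq2$, a characterisation in terms of Fourier multipliers on $\ZZ$ is due to Celotto, Meda and Wr\'obel \cite{CMW}.

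Condition $(\mathrm H_p)$ is weak enough for the theorems of Marcinkiewicz and of Coifman, Rubio de Francia and Semmes \cite{CRS} to hold on all flow trees, with the same exponents as on the line. Let $V_r(F;I)$ be the supremum of $(\sum_n|F(\lambda_{n+1})-F(\lambda_n)|^r)^{1/r}$ over finite increasing sequences in $I$.

\begin{corollary}\label{c:marc}
Let $r\in[1,\infty)$ and $I_n=[2^{-n-1},2^{-n}]$. If $F$ is bounded and
\[
\sup_{n\in\NN}\big(V_r(F;I_n)+V_r(F(2-\cdot);I_n)\big)<\infty,
\]
then $F\in\Mult_p(T,m)$ for every flow tree and every $p\in(1,\infty)$ with $\sigma(p)<1/r$.
\end{corollary}

For example, the spectral projections of $\opL$ onto intervals are bounded on $L^p(m)$ for all $p\in(1,\infty)$. Functions in $L^2_s(\RR)$ with $s>1/2$ have finite $2$-variation, so the case $r=2$ contains the $L^p$ bounds of \cite[Theorem 1.3]{MSTV}, with $1/2$ in place of $3/2$.

The same method applies to Riesz transforms. Write $(1-z)^\gamma=\sum_{n\geq0}c_\gamma(n)z^n$ and, for $\gamma\geq1$, set $\nabla^\gamma=\sum_nc_\gamma(n)\Sigma^n$. The case $\gamma=1$ of the next theorem is the $L^p$ bound of \cite[Theorem 1.1]{MSTV}.

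\begin{theorem}\label{t:riesz}
Let $(T,m)$ be a flow tree, $p\in(1,\infty)$ and $\gamma\geq1$. If
\begin{equation}\label{f:range}
\gamma<1+\min\{1/2,1/p\},
\end{equation}
then $\nabla^\gamma\opL^{-\gamma/2}$ is bounded on $L^p(m)$, with a bound depending only on $p$ and $\gamma$. If \eqref{f:range} fails and $\rho(T,m)>0$, then there is no constant $K$ such that $\|\nabla^\gamma f\|_p\leq K\|\opL^{\gamma/2}f\|_p$ for all finitely supported $f$.
\end{theorem}

Finally, we solve the threshold problem for $L^1$ bounds. Here it is the branching along individual rays that matters. For $y\in T$ and $n\geq1$, set
\[
\Theta_y(n)=1+\sum_{a=1}^{n-1}\Big(1-\frac{m(\pred^{a-1}(y))}{m(\pred^a(y))}\Big)\in[1,n].
\]

\begin{theorem}\label{t:L1}
Let $(T,m)$ be a flow tree and $s\geq0$. There is a constant $K$ such that $\|F(\opL)\|_{1\to1}\leq K\|F\|_{L^2_s}$ for all bounded $F\in L^2_s(\RR)$ if and only if
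\begin{equation}\label{f:L1cond}
\sup_{y\in T}\sum_{n\geq1}n^{-2s}\,\Theta_y(n)^2<\infty.
\end{equation}
The infimum of such $s$ is
\[
\frac12+\limsup_{n\to\infty}\frac{\log\sup_y\Theta_y(n)}{\log n},
\]
and every number in $[1/2,3/2]$ occurs for some flow tree.
\end{theorem}

\subsection{Proof strategy}
We lift functions on $T$ to the product of the boundary with $\ZZ$, as was done in \cite{LMSTV,MSTV} for the skewsymmetric part of the Riesz transform, and then expand in martingale differences on the boundary. This realises the Wold decomposition of the isometry $\Sigma$, and splits $\opL$ into Dirichlet Laplacians on half-lines. On $L^2$, splittings of this type are familiar for radially symmetric trees \cite{NS}. Burkholder's inequality \cite{Bu} makes ours usable on $L^p$, and leads to \eqref{f:square}. That inequality is an R-boundedness condition; R-boundedness was used to prove $L^p$ bounds on $ax+b$ groups and hypergroups in \cite{Ma,MP}. The function $\br$ is a truncated Carleson packing constant, and Lemma \ref{l:carleson} is in the spirit of the work of Geiss and M\"uller \cite{GM} on the Haar system.

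By \eqref{f:reflection}, the tree differs from the line only through the Hankel matrix $(k_F(a+b))$. Testing \eqref{f:square} with equal functions $\phi_j$ gives $\ell^p\to\ell^2$ bounds for the tails of this matrix. Conversely, those bounds control each of its dyadic block diagonals, with geometric decay on $\ell^2$. Single-scale conditions of a similar form appear in the theory of sparse domination \cite{BRS}.

\subsection{Some open problems}
If $\br$ is unbounded and $\rho(T,m)=0$, then Theorem \ref{t:main} places $\Mult_p(T,m)$, $p\neq2$, strictly between the two extreme classes, but does not describe it. Proposition \ref{p:wave} gives some quantitative information on such trees. Also, our arguments do not address weak type $(1,1)$, and we do not know a characterisation of the multipliers with that property.

\subsection*{Notation}
We let $\NN=\{0,1,\dots\}$, and $p'$ is the exponent conjugate to $p$. The space of finitely supported functions on $T$ is $c_{00}(T)$. The norm on the right of \eqref{f:square} is written $\|(\phi_j)\|_{\ell^p(\ell^2)}$. In that inequality we use \emph{finite families}, for which $\phi_j(t)\neq0$ for only finitely many $(j,t)$. Note that $[A]_2=\|A\|_{2\to2}$, and that $[A]_p=[A^{\mathrm t}]_{p'}$ for the transpose $A^{\mathrm t}$. The symbols $\lesssim$ and $\approx$ denote inequalities up to constants, which may depend on the exponents. They do not depend on the tree, except through a bound that is being assumed.

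\section{Flow trees and martingale differences}\label{s:mart}

In this section we associate operators on a flow tree with operators on the half-line, compare their norms, and prove Theorem \ref{t:main}.

\subsection{A model for the shift}
Assign to each vertex an integer \emph{depth}, in such a way that $\pred$ lowers it by one. The depth is unique up to an additive constant. Let $\Omega=\partial T\setminus\{\omega_*\}$, and let $\Omega_x$ be the set of $\omega\in\Omega$ such that $x$ lies on the geodesic from $\omega$ to $\omega_*$. There is a measure $\nu$ on $\Omega$ with $\nu(\Omega_x)=m(x)$.

The sets $\Omega_x$ with $x$ of depth $t$ partition $\Omega$. They generate a $\sigma$-algebra $\mathcal F_t$, which increases with $t$; let $E_t$ be the conditional expectation onto it. For a function $f$ on $T$, let $f_t$ be equal to $f(x)$ on $\Omega_x$, for all $x$ of depth $t$. This identifies functions on $T$ with adapted sequences, and
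\[
\|f\|_{L^p(m)}^p=\sum_{t\in\ZZ}\|f_t\|_{L^p(\nu)}^p,\qquad(\Sigma f)_t=f_{t-1}.
\]

Set $D_j=E_{j+1}-E_j$ for $j\in\ZZ$. Let $D_{-\infty}$ be the average over $\Omega$ if $\nu(\Omega)<\infty$, and zero otherwise. Any two vertices have a common ancestor, so $E_t\to D_{-\infty}$ strongly on $L^2(\nu)$ as $t\to-\infty$. For a finite set $J\subseteq\ZZ$ and $p\in(1,\infty)$, Burkholder's inequality \cite{Bu}, applied on each atom of $\mathcal F_{\min J}$, gives
\begin{equation}\label{f:burk}
\Big\|\sum_{j\in J}D_jg\Big\|_p\approx\Big\|\Big(\sum_{j\in J}|D_jg|^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p.
\end{equation}

Let $W_j=D_jL^2(\nu)$. The map $f\mapsto(D_jf_t)_{-\infty\leq j<t}$ is unitary from $L^2(m)$ onto
\begin{equation}\label{f:wold}
\bigoplus_{j\in\ZZ\cup\{-\infty\}}\ell^2(\{t\in\ZZ:t>j\})\otimes W_j .
\end{equation}
It turns $\Sigma$ into the shift in $t$ on each summand. This shift is bilateral for $j=-\infty$, and is a translate of the unilateral shift $S$ of $\ell^2(\NN_+)$ otherwise.

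Call a bounded operator $A$ on $\ell^2(\NN_+)$ \emph{admissible} if the matrices $A_j$ converge entrywise as $j\to-\infty$. The limit $A_{-\infty}$ is then a convolution operator, and
\begin{equation}\label{f:limit}
\|A_{-\infty}\|_{p\to p}\leq\|A\|_{p\to p}\leq[A]_p.
\end{equation}
Let $A_T$ be the operator on $L^2(m)$ that acts as $A_j\otimes I$ on the $j$th summand of \eqref{f:wold}. Writing $D_jf(\omega)$ for the sequence $(D_jf_t(\omega))_{t\in\ZZ}$, we have
\begin{equation}\label{f:form}
\langle A_Tf,g\rangle=\sum_{j\in\ZZ\cup\{-\infty\}}\int_\Omega\langle A_jD_jf(\omega),D_jg(\omega)\rangle_{\ell^2(\ZZ)}\,d\nu(\omega).
\end{equation}
Since $k_F(n)\to0$ as $n\to\infty$, \eqref{f:reflection} shows that $F(\Delta_+)$ is admissible, with limit $F(\Delta_\ZZ)$. As $\Delta_+=I-(S+S^*)/2$, it follows that
\[
F(\opL)=F(\Delta_+)_T .
\]
In particular, $F(\opL)$ is not affected by changing $F$ on a Lebesgue null set.

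\begin{prop}\label{p:upper}
If $A$ is admissible and $p\in(1,\infty)$, then
\[
\|A_{-\infty}\|_{p\to p}\leq\|A_T\|_{p\to p}\lesssim[A]_p.
\]
\end{prop}
\begin{proof}
Let $f,g\in c_{00}(T)$. By \eqref{f:limit}, the term $j=-\infty$ in \eqref{f:form} has modulus at most $\|A\|_{p\to p}\|f\|_p\|g\|_{p'}$. The other terms contribute at most
\[
[A]_p\int_\Omega\|(D_jf(\omega))_{j\in\ZZ}\|_{\ell^p(\ell^2)}\,\|(D_jg(\omega))_{j\in\ZZ}\|_{\ell^{p'}(\ell^2)}\,d\nu(\omega)\lesssim[A]_p\|f\|_p\|g\|_{p'},
\]
by H\"older's inequality and \eqref{f:burk} for each $f_t$ and $g_t$. This proves the upper bound.

The lower bound is trivial if $T=\ZZ$. Otherwise, for some $j\in\ZZ$ there is a nonzero $w\in W_j$ supported in one atom of $\mathcal F_j$. Testing on $f_t=\phi(t)w$, with $\phi$ finitely supported in $\{t>j\}$, gives $\|A\|_{p\to p}\leq\|A_T\|_{p\to p}$. Now use \eqref{f:limit}.
\end{proof}

\subsection{From the tree to the half-line}
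To reverse the upper bound we need a supply of martingale differences. We are free to shift the depth and to multiply $m$ by a constant, since this changes neither $A_T$ nor its norms.

\begin{lemma}\label{l:haar}
Let $N\geq1$. After normalising the depth and the measure, there are a vertex $o$ of depth $0$ with $m(o)=1$ and real functions $e_j\in W_j$, $j\in\NN$, such that
\[
|e_j|\leq\chr_{\Omega_o},\qquad\sum_{j=0}^{N-1}\|e_j\|_2^2\geq\br(N)/18.
\]
\end{lemma}
\begin{proof}
We construct $v:T\to[-1,1]$ with $m$-mean zero on the successors of each vertex $x$, and with $|v|\geq1/3$ at light vertices. If $x$ has a successor $y$ that is not light, then $y$ is unique. In this case let $v=1$ at the other successors, and $v(y)=-(m(x)-m(y))/m(y)$.

If all successors of $x$ are light, then some set of them has measure $\mu\,m(x)$ with $\mu\in[1/3,2/3]$. Indeed, either a single successor will do, or all have measure less than $m(x)/3$ and we can add them one at a time. Let $v=1-\mu$ on this set and $v=-\mu$ at the other successors.

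Now choose $o$ attaining at least half of the supremum that defines $\br(N)$, normalise, and set $e_j=\chr_{\Omega_o}v_{j+1}$.
\end{proof}

\begin{prop}\label{p:lower}
Let $p\in(1,\infty)$ and $\rho=\rho(T,m)>0$. Let $X,Y$ be admissible and assume that $\|X_Tf\|_p\leq K\|Y_Tf\|_p$ for all $f\in c_{00}(T)$. Then, for all finite families,
\[
\|(X_j\phi_j)\|_{\ell^p(\ell^2)}\lesssim K\rho^{-1}\|(Y_j\phi_j)\|_{\ell^p(\ell^2)}.
\]
In particular, $[X]_p\lesssim\rho^{-1}\|X_T\|_{p\to p}$.
\end{prop}
\begin{proof}
Let $(\psi_j)$ be a finite family of norm at most $1$ in $\ell^{p'}(\ell^2)$. We must estimate $\sum_j\langle X_j\phi_j,\psi_j\rangle$. We may assume that $\phi_j,\psi_j$ are supported in $\{t>j\}$ and, by translation, that they vanish unless $0\leq j<L$.

Fix $N$ and take $e_j$ from Lemma \ref{l:haar}. For $0\leq\tau<N$, define $f^\tau,g^\tau\in c_{00}(T)$ by
\[
f^\tau_t=\sum_j\phi_j(t-\tau)\,e_{j+\tau},\qquad g^\tau_t=\sum_j\psi_j(t-\tau)\,e_{j+\tau}.
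\]
These sequences are adapted, by the support condition. Applying $X_T$ or $Y_T$ to $f^\tau$ replaces $\phi_j$ with $X_j\phi_j$ or $Y_j\phi_j$. Since $|e_j|\leq\chr_{\Omega_o}$, \eqref{f:burk} gives $\|g^\tau\|_{p'}\lesssim1$ and $\|Y_Tf^\tau\|_p\lesssim\|(Y_j\phi_j)\|_{\ell^p(\ell^2)}$. Hence
\[
\Big|\sum_j\|e_{j+\tau}\|_2^2\,\langle X_j\phi_j,\psi_j\rangle\Big|=|\langle X_Tf^\tau,g^\tau\rangle|\lesssim K\|(Y_j\phi_j)\|_{\ell^p(\ell^2)}.
\]
Averaging over $\tau$, we obtain the same bound with the coefficients $w_j=N^{-1}\sum_{\tau=0}^{N-1}\|e_{j+\tau}\|_2^2$. These satisfy $w_0\geq\rho/18$ and $|w_j-w_0|\leq L/N$. Letting $N\to\infty$ proves the first assertion. For the second, take $Y=I$.
\end{proof}

\subsection{Trees with little branching}
When $\br$ grows slowly, the square function can be replaced by an $\ell^p$ sum at a small cost.

\begin{lemma}\label{l:carleson}
Let $p\in(1,2]$ and let $J$ be a set of $N$ consecutive integers. Then
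\[
\sum_{j\in J}\|D_jg\|_p^p\lesssim(1+\br(N))^{1-p/2}\,\|g\|_p^p .
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the characteristic function of the set of light vertices. Suppose that $x$ has depth $j$ and that its successor $y$ is not light. Then $D_jg$ is constant on $\Omega_y$ and has mean zero on $\Omega_x$, and $\nu(\Omega_x\setminus\Omega_y)<\nu(\Omega_y)$. By H\"older's inequality, $\int_{\Omega_y}|D_jg|^p\leq\int_{\Omega_x\setminus\Omega_y}|D_jg|^p$. Consequently $\|D_jg\|_p^p\leq2\int|D_jg|^p\Lambda_{j+1}\,d\nu$.

Set $Q_j=(\sum_{n\in J,\,n\leq j}|D_ng|^2)^{1/2}$ and $Q=Q_{\max J}$. Omitting the terms where $Q_j=0$, H\"older's inequality gives
\[
\sum_{j\in J}\int|D_jg|^p\Lambda_{j+1}\leq\Big(\int\sum_{j\in J}|D_jg|^2Q_j^{p-2}\Big)^{p/2}\Big(\int\sum_{j\in J}Q_j^p\Lambda_{j+1}\Big)^{1-p/2}.
\]
By concavity, $(Q_j^2-Q_{j-1}^2)Q_j^{p-2}\leq\frac2p(Q_j^p-Q_{j-1}^p)$. So the first integral on the right is at most $\frac2p\|Q\|_p^p$. As $Q_n$ is $\mathcal F_{n+1}$-measurable, the second one equals
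\[
\sum_{n\in J}\int(Q_n^p-Q_{n-1}^p)\,E_{n+1}\Big(\sum_{j\in J,\,j\geq n}\Lambda_{j+1}\Big)\leq(1+\br(N))\|Q\|_p^p.
\]
We conclude by \eqref{f:burk}.
\end{proof}

\begin{corollary}\label{c:carleson}
Let $p\in(1,2]$ and $N\in\NN_+\cup\{\infty\}$, with $\br(\infty)=\sup_n\br(n)$. If $A$ is admissible and $A(b,a)=0$ for $a>N$, then
\[
\|A_T\|_{p\to p}\lesssim(1+\br(N))^{\sigma(p)}\|A\|_{p\to p}.
\]
\end{corollary}
\begin{proof}
The term $j=-\infty$ in \eqref{f:form} is treated as before. The others contribute at most
\[
\|A\|_{p\to p}\Big(\sum_u\sum_{u-N\leq j<u}\|D_jf_u\|_p^p\Big)^{1/p}\Big(\sum_t\sum_{j\in\ZZ}\|D_jg_t\|_{p'}^{p'}\Big)^{1/p'}.
\]
Apply Lemma \ref{l:carleson} to each $f_u$. For the last factor use $p'\geq2$ and \eqref{f:burk}.
\end{proof}

This bound is attained by the discrete wave propagators.

\begin{prop}\label{p:wave}
For $N\geq1$, define $C_N$ by $C_N(1-\cos\theta)=2\cos((N+1)\theta)$. On every flow tree and for every $p\in(1,\infty)$,
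\[
\|C_N(\opL)\|_{p\to p}\approx(1+\br(N))^{\sigma(p)}.
\]
\end{prop}
\begin{proof}
By duality, assume $p\leq2$. By \eqref{f:reflection}, $C_N(\opL)=\Sigma^{N+1}+(\Sigma^*)^{N+1}-A_T$, where $A(b,a)=1$ if $a+b=N+1$, and $A(b,a)=0$ otherwise. Corollary \ref{c:carleson} gives the upper bound.

By Proposition \ref{p:upper}, $\|C_N(\opL)\|_{p\to p}\geq1$. It is therefore enough to show that $\|A_T\|_{p\to p}\gtrsim\br(N)^{\sigma(p)}$ when $\br(N)>0$. Take $e_j$ from Lemma \ref{l:haar} and put $w=\sum_{j<N}\|e_j\|_2^2$. Let $f_N=\sum_{j<N}e_j$, and $f_t=0$ for $t\neq N$. Then $\|f\|_p\leq\|f_N\|_2=w^{1/2}$. On the other hand, $(A_Tf)_{2j+1}=e_j$ for $0\leq j<N$. As $|e_j|\leq1$, we get $\|A_Tf\|_p^p\geq w$. Thus $\|A_T\|_{p\to p}\geq w^{\sigma(p)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:upper} gives \eqref{f:main}. If $\rho(T,m)>0$, then Proposition \ref{p:lower} gives the reverse bound in (i). For the rest we may assume $p<2$, as $F(\opL)$ has a symmetric kernel. By \eqref{f:reflection}, $\|F(\Delta_+)\|_{p\to p}\leq2\|F(\Delta_\ZZ)\|_{p\to p}$. So, if $\br$ is bounded, Corollary \ref{c:carleson} with $N=\infty$ shows that $\Mult_p(T,m)=\Mult_p(\ZZ)$.

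For the converses, observe that $\Mult_p(T,m)$, taken modulo null functions, is a Banach space with the norm $\|F(\opL)\|_{p\to p}$, continuously embedded in $L^\infty[0,2]$. Indeed, this norm dominates $\|F\|_\infty$ by \eqref{f:main}, and is lower semicontinuous under convergence in $L^\infty$. By the Closed Graph Theorem, two trees with the same space $\Mult_p$ give equivalent norms on it.

Equality in (i) means that $\Mult_p(T,m)=\Mult_p(\mathbb T_2)$. Proposition \ref{p:wave} then gives $1+\br(N)\geq cN$ for some $c>0$ and all $N$. In particular there is a light vertex, so $\br(1)>0$, and hence $\rho(T,m)>0$. In the same way, equality in (ii) forces $\br$ to be bounded.
\end{proof}

\section{Spectral multipliers of the flow Laplacian}

This section takes place on $\ZZ$. Fix a bounded function $F$, write $k=k_F$, and let $\Ha$ be the Hankel matrix $(k(a+b))_{a,b\in\NN_+}$. For a sequence $\kappa$ on $\ZZ$, let $\Toe(\kappa)=(\kappa(b-a))_{a,b\in\NN_+}$. By the Marcinkiewicz--Zygmund theorem, $[\Toe(\kappa)]_p$ is at most the $\ell^p$ operator norm of the convolution by $\kappa$. Thus \eqref{f:reflection} and \eqref{f:limit} give
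\begin{equation}\label{f:split}
[F(\Delta_+)]_p\approx\|M_F\|_{(p,p)}+[\Ha]_p .
\end{equation}

\subsection{Dyadic block diagonals}
For $\alpha\in\NN$, let $P_\alpha$ be the multiplication by $\chr_{[2^\alpha,2^{\alpha+1})}$. Given a matrix $B$ indexed by $\NN_+$ and $l\in\ZZ$, set $B^{(l)}=\sum_{\beta-\alpha=l}P_\beta BP_\alpha$. Pairing with finite families shows that $[B]_p\leq\sum_l[B^{(l)}]_p$.

\begin{lemma}\label{l:block}
If $1<p_0<p\leq2$, then, uniformly in $l$,
\[
[B^{(l)}]_p\lesssim\sup_{\beta-\alpha=l}2^{\sigma(p_0)\max\{\alpha,\beta\}}\,\|P_\beta BP_\alpha\|_{p_0\to2}.
\]
\end{lemma}
\begin{proof}
Assume that the supremum is $1$, and let $(\phi_j)$, $(\psi_j)$ be finite families. For $\alpha\geq\max\{0,-l\}$, set $N_\alpha=2^{\max\{\alpha,\alpha+l\}}$ and
\[
\phi_j^\alpha=(P_\alpha)_j\phi_j,\quad\psi_j^\alpha=(P_{\alpha+l})_j\psi_j,\quad\Phi_\alpha^2=\sum_j|\phi_j^\alpha|^2,\quad\Psi_\alpha^2=\sum_j|\psi_j^\alpha|^2 .
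\]
Then $\sum_\alpha\Phi_\alpha^2\leq\sum_j|\phi_j|^2$, and likewise for $\Psi_\alpha$. Let $\mathsf A_\alpha$ be the centred average of radius $3N_\alpha$ on $\ZZ$, and let $\mathsf M$ be the Hardy--Littlewood maximal operator.

Partition $\ZZ$ into intervals $I$ of $N_\alpha$ points. Let $I^*$ be the interval of $3N_\alpha$ points with the same left endpoint as $I$. For $j\in I$, both $\phi^\alpha_j$ and $\psi^\alpha_j$ are supported in $I^*$. By the Cauchy--Schwarz and Minkowski inequalities,
\begin{align*}
N_\alpha^{-\sigma(p_0)}\sum_{j\in I}\|\phi_j^\alpha\|_{p_0}\|\psi_j^\alpha\|_2
&\leq N_\alpha^{-\sigma(p_0)}\|\Phi_\alpha\|_{\ell^{p_0}(I^*)}\|\Psi_\alpha\|_{\ell^2(I^*)}\\
&\lesssim\sum_{t\in I}\big(\mathsf M\Phi_\alpha^{p_0}(t)\big)^{1/p_0}\big(\mathsf A_\alpha\Psi_\alpha^2(t)\big)^{1/2},
\end{align*}
because $-\sigma(p_0)+1/p_0+1/2=1$. Summing over $I$ and $\alpha$, we obtain
\[
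\sum_j|\langle B^{(l)}_j\phi_j,\psi_j\rangle|\lesssim\Big\|\Big(\sum_\alpha(\mathsf M\Phi_\alpha^{p_0})^{2/p_0}\Big)^{1/2}\Big\|_p\,\Big\|\sum_\alpha\mathsf A_\alpha\Psi_\alpha^2\Big\|_{p'/2}^{1/2}.
\]
The first factor is $\lesssim\|(\phi_j)\|_{\ell^p(\ell^2)}$, since $\mathsf M$ is bounded on $\ell^{p/p_0}(\ell^{2/p_0})$ by the Fefferman--Stein inequality \cite{FS}. For the second, note that $\langle\sum_\alpha\mathsf A_\alpha\Psi_\alpha^2,w\rangle\leq\langle\sum_\alpha\Psi_\alpha^2,\mathsf Mw\rangle$ for $w\geq0$, and that $\mathsf M$ is bounded on $\ell^{(p'/2)'}$. So that factor is $\lesssim\|(\psi_j)\|_{\ell^{p'}(\ell^2)}$.
\end{proof}

\subsection{The Hankel matrix}
For $L\geq1$, consider the tail $\Gamma_L=(k(L+a+b))_{a,b\in\NN}$. In the rest of this section, constants may depend on $F$.

\begin{lemma}\label{l:tails}
Let $p\in(1,2)$ and $\sigma=\sigma(p)$. Then $(\mathrm H_p)$ holds if and only if
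\begin{equation}\label{f:tails}
\sup_{L\geq1}L^\sigma\|\Gamma_L\|_{p\to2}<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Write $\|\kappa\|_*$ for the $\ell^p\to\ell^2$ norm of the convolution by $\kappa$. Condition $(\mathrm H_p)$ says that $\|(e^{ih\cdot}-1)k\|_*\lesssim|h|^\sigma$ for $h\in\RR$. Let $N$ range over $1,2,4,\dots$, and fix $\psi\in C_c^\infty((1/2,2))$ with $\sum_N\psi(x/N)=1$ for $x\geq1$. We normalise the Fourier transform on $\RR$ so that $\psi(x)=\int\hat\psi(\xi)e^{ix\xi}\,d\xi$.

Assume $(\mathrm H_p)$. As $\psi(0)=0$, we have $\psi(n/N)=\int\hat\psi(\xi)(e^{in\xi/N}-1)\,d\xi$, whence $\|\psi(\cdot/N)k\|_*\lesssim N^{-\sigma}$. On $[L,\infty)$, $k$ coincides with $\kappa=\sum_{N>L/2}\psi(\cdot/N)k$. So $\Gamma_L$ is the submatrix of $(\kappa(t-u))$ with $t\geq L$ and $u\leq0$, and \eqref{f:tails} follows.

Assume now \eqref{f:tails}. We claim that, for all $\eta\in C_c^\infty((1/2,2))$,
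\begin{equation}\label{f:piece}
\|\eta(\cdot/N)k\|_*\lesssim N^{-\sigma}\|\hat\eta\|_1 .
\end{equation}
Let $L=\lceil N/4\rceil$, and suppose first that $\phi$ is supported in $(u_0-L,u_0]$, where $u_0\in\ZZ$. Then $(\eta(\cdot/N)k)*\phi$ is supported in $[u_0+L,u_0+2N)$. The matrix $(k(t-u))$ with $t\geq u_0+L$ and $u\leq u_0$ is a copy of $\Gamma_L$. Multiplying its entries by
\[
\eta((t-u)/N)=\int\hat\eta(\xi)\,e^{it\xi/N}e^{-iu\xi/N}\,d\xi
\]
multiplies its norm by at most $\|\hat\eta\|_1$. This gives the required bound for such $\phi$. A general $\phi$ splits into pieces of this form, with $u_0\in L\ZZ$. Their images have boundedly overlapping supports, and $p\leq2$, so \eqref{f:piece} follows.

For $\eta(x)=\psi(x)(e^{ihNx}-1)$ we have $\|\hat\eta\|_1\lesssim\min\{1,N|h|\}$. Therefore
\[
\|(e^{ih\cdot}-1)k\chr_{\NN_+}\|_*\lesssim\sum_NN^{-\sigma}\min\{1,N|h|\}\lesssim|h|^\sigma.
\]
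Since $k$ is even, $(\mathrm H_p)$ holds.
\end{proof}

\begin{prop}\label{p:hankel}
Let $p\in(1,2)$. If $[\Ha]_p<\infty$, then $(\mathrm H_p)$ holds. If $(\mathrm H_p)$ holds, then $[\Ha]_r<\infty$ for all $r\in(p,p')$.
\end{prop}
\begin{proof}
Write $\sigma=\sigma(p)$, and assume that $[\Ha]_p<\infty$. Let $\phi$ be finitely supported in $\NN$, and set $v(n)=\sum_uk(n+u)\phi(u)$. Then $\Ha_j\phi(t)=v(t-2j)$ for $j<0\leq t$. Given $L\geq2$, apply \eqref{f:square} with $\phi_j=\phi$ for $-L\leq j<0$, and $\phi_j=0$ otherwise. If $0\leq t<L$, then the numbers $t-2j$ include all integers in $(L,2L]$ with the parity of $t$. Hence
\[
L^{1/p}\|v\|_{\ell^2((L,2L])}\lesssim L^{1/2}\|\phi\|_p .
\]
Summing the resulting bounds for $L,2L,4L,\dots$ gives $\|\Gamma_{L+1}\|_{p\to2}\lesssim L^{-\sigma}$. The norms of $\Gamma_1$ and $\Gamma_2$ are at most $\|F\|_\infty$. So \eqref{f:tails} holds, and Lemma \ref{l:tails} applies.

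Conversely, assume $(\mathrm H_p)$. The block $P_\beta\Ha P_\alpha$ is a submatrix of $\Gamma_{2^\alpha+2^\beta}$, so
\[
\|P_\beta\Ha P_\alpha\|_{p\to2}\lesssim2^{-\sigma\max\{\alpha,\beta\}}.
\]
By Lemma \ref{l:block}, $\sup_l[\Ha^{(l)}]_{p_1}<\infty$ for each $p_1\in(p,2]$. If $\alpha\leq\beta$, then H\"older's inequality also gives $\|P_\beta\Ha P_\alpha\|_{2\to2}\lesssim2^{-\sigma(\beta-\alpha)}$. As $\Ha$ is symmetric, it follows that $[\Ha^{(l)}]_2\lesssim2^{-\sigma|l|}$ for all $l$. For $r\in(p,2]$, choose $p_1\in(p,r)$ and interpolate between $\ell^{p_1}(\ell^2)$ and $\ell^2(\ell^2)$. This yields $[\Ha^{(l)}]_r\lesssim2^{-\varepsilon|l|}$ for some $\varepsilon>0$, and so $[\Ha]_r<\infty$. The case $r>2$ follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scalar}]
Parts (i) and (ii) follow from Theorem \ref{t:main}, \eqref{f:split} and Proposition \ref{p:hankel}, since $\|M_F\|_{(r,r)}\leq\|M_F\|_{(p,p)}$ for $r\in(p,p')$.

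For (iii), let $\sigma=\sigma(p)$ and define $F$ by the Weierstrass series
\[
M_F(\theta)=2\sum_{\alpha\geq2}4^{-\alpha\sigma}\cos(4^\alpha\theta).
\]
Then $k\in\ell^1$, so $(\mathrm F_p)$ holds. Moreover, $M_F$ is H\"older continuous of order $\sigma$, and $\|G\|_{(p,2)}\leq\|G\|_\infty$ for every $G$, so $(\mathrm H_p)$ holds.

For $N=4^2,\dots,4^{K+1}$ and $N/8<-j\leq N/4$, set $\phi_j=N^{-1/2}\delta_0$. Let all other $\phi_j$ vanish. Then $\|(\phi_j)\|_{\ell^p(\ell^2)}=(K/8)^{1/2}$. For each such pair $(N,j)$,
\[
\Ha_j\phi_j(N+2j)=N^{-1/2}k(N)=N^{-1/p},
\]
and the points $N+2j\in[N/2,3N/4)$ are all distinct. Thus $\|(\Ha_j\phi_j)\|_{\ell^p(\ell^2)}\geq(K/8)^{1/p}$. As $K$ is arbitrary and $p<2$, we get $[\Ha]_p=\infty$. We conclude by \eqref{f:split} and Theorem \ref{t:main}(i).
\end{proof}

\subsection{Multipliers of bounded variation}
We use two classical facts. First, let $r\in[2,\infty)$. A bounded function on $\RR$ with uniformly bounded $r$-variation on the intervals $\pm[2^n,2^{n+1}]$, $n\in\ZZ$, is a Fourier multiplier of $L^p(\RR)$ whenever $\sigma(p)<1/r$ \cite{CRS}. Second, the $2\pi$-periodisation of a multiplier of $L^p(\RR)$ supported in $[-\pi/2,\pi/2]$ is a multiplier of $\ell^p(\ZZ)$ \cite{Jo}.

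\begin{proof}[Proof of Corollary \ref{c:marc}]
By increasing $r$ if necessary, we may assume that $\sigma(p)<1/r<1/2$. Define $p_0\in(1,2)$ by $\sigma(p_0)=1/r$, so that $p\in(p_0,p_0')$. By \eqref{f:main}, \eqref{f:split} and Proposition \ref{p:hankel}, it is enough to check $(\mathrm F_p)$ and $(\mathrm H_{p_0})$.

Let $G$ be the periodisation of $M_F\chr_{[-\pi/2,\pi/2]}$. Almost everywhere, $M_F-G$ is the translate by $\pi$ of the analogous function built from $F(2-\cdot)$. So it suffices to check the two conditions with $G$ in place of $M_F$. On $(0,\pi/2]$ the function $1-\cos\theta$ is increasing and comparable to $\theta^2$. Hence $G$ has uniformly bounded $r$-variation on the dyadic subintervals $\pm[\theta,2\theta]$ of $[-\pi,\pi]$, and the facts above give $\|G\|_{(p,p)}<\infty$.

For $n\in\NN$, let $J_n=\{2^{-n-1}\pi<|\theta|\leq2^{-n}\pi\}$, and set $G_h=G(\cdot+h)-G$. We claim that
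\begin{equation}\label{f:incr}
\|G_h\|_{L^r(J_n)}^r\lesssim|h|.
\end{equation}
If $|h|\geq2^{-n-2}\pi$, this holds because $G$ is bounded. Otherwise, let $I$ be one of the two components of $J_n$. Splitting $I$ into arithmetic progressions of step $|h|$ gives $\int_I|G_h|^r\leq|h|\,V_r(G;I\cup(I+h))^r\lesssim|h|$, as claimed.

Let $\phi\in\ell^{p_0}(\ZZ)$, and let $\phi_n$ be its Fourier projection onto $J_n$. As $1/2=1/r+1/p_0'$, H\"older's inequality, \eqref{f:incr} and the Hausdorff--Young inequality give
\[
\|G_h\hat\phi\|_2^2\lesssim|h|^{2/r}\sum_n\|\phi_n\|_{p_0}^2\leq|h|^{2/r}\|(\phi_n)\|_{\ell^{p_0}(\ell^2)}^2\lesssim|h|^{2/r}\|\phi\|_{p_0}^2.
\]
The last two steps use Minkowski's inequality and the Littlewood--Paley inequality on $\ZZ$. This proves $(\mathrm H_{p_0})$.
\end{proof}

\section{Riesz transforms of fractional order}

We first compare the Riesz transform on the half-line with a convolution, and then prove Theorem \ref{t:riesz}.

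Let $1\leq\gamma<3/2$. Under the sine transform, finitely supported sequences on $\NN_+$ become the functions $\sin\theta\,P(\cos\theta)$, with $P$ a polynomial. Their products with $(1-\cos\theta)^{-\gamma/2}$ lie in $L^2(0,\pi)$ and are dense there. Thus
\[
A=(I-S)^\gamma\Delta_+^{-\gamma/2}
\]
is defined on finitely supported sequences and, if it extends boundedly to $\ell^2$, the extension satisfies $A\Delta_+^{\gamma/2}=(I-S)^\gamma$. Let $\kappa$ be the convolution kernel of the corresponding operator on $\ZZ$. Its multiplier is
\[
(1-e^{-i\theta})^\gamma(1-\cos\theta)^{-\gamma/2}=2^{\gamma/2}e^{i\gamma(\pi-\theta)/2},\qquad0<\theta<2\pi .
\]
This has bounded variation, so $\kappa(n)=O(1/|n|)$ and $[\Toe(\kappa)]_p<\infty$ for $p\in(1,\infty)$.

\begin{lemma}\label{l:rieszkernel}
The matrix $B=A-\Toe(\kappa)$ satisfies
\[
|B(b,a)|\lesssim\max\{a,b\}^{-1}\max\{1,a/b\}^{\gamma-1}.
\]
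\end{lemma}
\begin{proof}
The sequence $\Delta_\ZZ^{-\gamma/2}(\delta_a-\delta_{-a})\in\ell^2(\ZZ)$ is the odd extension of $\Delta_+^{-\gamma/2}\delta_a$. Its value at $n$ is
\[
G(n,a)=\frac2\pi\int_0^\pi(1-\cos\theta)^{-\gamma/2}\sin n\theta\,\sin a\theta\,d\theta.
\]
We have $A(b,a)=\sum_{n=1}^bc_\gamma(b-n)G(n,a)$, while the same sum over all $n\leq b$ equals $\kappa(b-a)-\kappa(b+a)$. Therefore
\[
B(b,a)=-\kappa(a+b)+\sum_{n\geq1}c_\gamma(b+n)\,G(n,a).
\]
The first term obeys the required bound, and the sum vanishes if $\gamma=1$.

Let $\gamma>1$, and set $U(\theta)=(1-\cos\theta)^{-\gamma/2}\sin\theta$. Then $|U|\lesssim\theta^{1-\gamma}$ and $|U'|\lesssim\theta^{-\gamma}$. Integrating by parts on $[1/h,\pi]$, we find $|\int_0^\pi U(\theta)\sin h\theta\,d\theta|\lesssim h^{\gamma-2}$ for $h\geq1$. Now $\sin n\theta\sin a\theta=\sin\theta\sum_h\sin h\theta$, where $h=|a-n|+1,|a-n|+3,\dots,a+n-1$. Considering separately the cases where $a/n$ is or is not in $[1/2,2]$, we get
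\[
|G(n,a)|\lesssim\sum_hh^{\gamma-2}\lesssim\min\{a,n\}(a+n)^{\gamma-2}\leq\min\{na^{\gamma-2},n^{\gamma-1}\}.
\]
Since $|c_\gamma(b+n)|\lesssim(b+n)^{-1-\gamma}$, the sum over $n$ is $\lesssim\min\{a^{\gamma-2}b^{1-\gamma},b^{-1}\}$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riesz}, boundedness]
Assume \eqref{f:range}, and let $p_0\in(1,2)$. If the entries of a block $P_\beta ZP_\alpha$ are bounded by $2^{-\max\{\alpha,\beta\}}$, then its $\ell^{p_0}\to\ell^2$ norm is at most $2^{-\max\{\alpha,\beta\}+\beta/2+\alpha/p_0'}$. With $l=\beta-\alpha$, this reads
\[
2^{\sigma(p_0)\max\{\alpha,\beta\}}\|P_\beta ZP_\alpha\|_{p_0\to2}\leq\begin{cases}2^{-l/p_0'}&\text{if }l\geq0,\\2^{-|l|/2}&\text{if }l<0.\end{cases}
\]
If $p\leq2$, take $p_0\in(1,p)$. Lemmas \ref{l:block} and \ref{l:rieszkernel} give
\[
[B]_p\lesssim\sum_{l\geq0}2^{-l/p_0'}+\sum_{l<0}2^{|l|(\gamma-3/2)}<\infty.
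\]
If $p>2$, take $p_0\in(1,p')$ so close to $p'$ that $1/p_0'>\gamma-1$. The same lemmas give
\[
[B]_p=[B^{\mathrm t}]_{p'}\lesssim\sum_{l\geq0}2^{l(\gamma-1-1/p_0')}+\sum_{l<0}2^{-|l|/2}<\infty.
\]
Thus $[A]_p<\infty$, and the case $p=2$ shows that $A$ is bounded on $\ell^2$. By Lemma \ref{l:rieszkernel}, $A$ is admissible and $A_{-\infty}$ is the convolution by $\kappa$. Hence $A_T\opL^{\gamma/2}=\nabla^\gamma$ on each summand of \eqref{f:wold}. So $A_T$ extends $\nabla^\gamma\opL^{-\gamma/2}$, and Proposition \ref{p:upper} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:riesz}, sharpness]
Let now $\gamma\geq1$ be arbitrary. Suppose that $\rho(T,m)>0$ and that $\|\nabla^\gamma f\|_p\leq K\|\opL^{\gamma/2}f\|_p$ on $c_{00}(T)$. Then Proposition \ref{p:lower} applies to $X=(I-S)^\gamma$ and $Y=\Delta_+^{\gamma/2}$.

Fix an odd $\chi\in C_c^\infty(\RR)$ with $\chi(x)=x$ on $[-1,1]$, and set $\phi(a)=N\chi(a/N)$ for $a\in\NN_+$. Since $\sum_aaz^a=z(1-z)^{-2}$, we have $X\phi(b)=c_{\gamma-2}(b-1)$ for $1\leq b\leq N$. By odd reflection,
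\[
Y\phi(b)=N^{1-\gamma}\int_\RR\hat\chi(\xi)\,\big|\sqrt2\,N\sin(\xi/2N)\big|^\gamma\,e^{ib\xi/N}\,d\xi.
\]
The middle factor and its first derivative are $O((1+|\xi|)^\gamma)$, uniformly in $N$. One integration by parts gives $|Y\phi(b)|\lesssim N^{1-\gamma}(1+b/N)^{-1}$.

The family with the single term $\phi_0=\phi$ now yields $\|X\phi\|_{\ell^p([1,N])}\lesssim N^{1-\gamma+1/p}$. Next take $\phi_j(t)=\phi(t-j)$ for $-2N\leq j<0$ and $t>j$, and $\phi_j(t)=0$ otherwise. Keeping only the points $-N\leq t<0$ on the left-hand side, we obtain
\[
N^{1/p}\|X\phi\|_{\ell^2([1,N])}\lesssim N^{1/2}N^{1-\gamma+1/p}.
\]
With $r=\max\{p,2\}$, these two estimates show that
\[
\sum_{n=0}^{N-1}|c_{\gamma-2}(n)|^r\lesssim N^{1-r(\gamma-1)}\qquad\text{for all }N\geq1.
\]
This is false for $\gamma>1+1/r$, as $c_{\gamma-2}(0)=1$. It is also false for $\gamma=1+1/r$, as then $c_{\gamma-2}(n)\approx(1+n)^{-1/r}$.
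\end{proof}

\section{The $L^1$ functional calculus on a given flow tree}

Recall that $\|F(\opL)\|_{1\to1}$ is the supremum over $y\in T$ of $\|F(\opL)f\|_1$, where $f=\chr_{\{y\}}/m(y)$. We compute $g=F(\opL)f$ using the model of Section \ref{s:mart}, and deduce Theorem \ref{t:L1}.

Give $y$ depth $0$, write $k=k_F$, and set
\[
y_a=\pred^a(y),\qquad\zeta_a=\frac{\chr_{\Omega_{y_a}}}{m(y_a)},\qquad r_a=1-\frac{m(y_{a-1})}{m(y_a)}.
\]
Then $E_tf_0=\zeta_{\max\{-t,0\}}$. For $a\geq1$, the function $D_{-a}f_0=\zeta_{a-1}-\zeta_a$ has $L^1$ norm $2r_a$. By \eqref{f:reflection},
\begin{equation}\label{f:column}
g_t=k(t)\,\zeta_{\max\{-t,0\}}-\sum_{a\geq1,\ t+a\geq1}k(t+2a)\,(\zeta_{a-1}-\zeta_a),
\end{equation}
where the series converges in $L^2(\nu)$ and pointwise. Substituting $b=t+a$, we deduce that
\begin{equation}\label{f:L1upper}
\|g\|_1\leq\sum_{t\in\ZZ}|k(t)|+2\sum_{a,b\geq1}r_a|k(a+b)|=|k(0)|+2\sum_{n\geq1}\Theta_y(n)\,|k(n)|.
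\end{equation}

\begin{lemma}\label{l:sobolev}
If $1/2<s\leq2$, then $\sum_{n\in\ZZ}(1+|n|)^{2s}|k_F(n)|^2\lesssim\|F\|_{L^2_s}^2$.
\end{lemma}
\begin{proof}
We must bound the Sobolev norm of $M_F$ on the circle. In the coordinate $x=\sqrt2\sin(\theta/2)$ on $(-\pi,\pi)$ we have $M_F=F(x^2)$, and the same holds near $\theta=\pi$ with $F(2-\cdot)$ in place of $F$. So it is enough to show that $F\mapsto F(x^2)$ maps $L^2_s(\RR)$ boundedly into $L^2_s(-2,2)$. For $s=2$ this follows from the chain rule, as $F$ and $F'$ are bounded. By interpolation, it remains to consider $s\in(1/2,1)$. In that case, by evenness, we need to estimate
\[
\iint_{0<z<x<2}\frac{|F(x^2)-F(z^2)|^2}{(x-z)^{1+2s}}\,dz\,dx.
\]
As $F$ is H\"older continuous of order $s-1/2$, the region $z<x/2$ contributes $\lesssim\|F\|_{L^2_s}^2\int_0^2x^{2s-2}\,dx$. In the region $z\geq x/2$, take $x^2$ and $z^2$ as new variables. This produces the Gagliardo integral of $F$, with a weight comparable to $x^{2s-1}$, which is bounded.
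\end{proof}

\begin{proof}[Proof of Theorem \ref{t:L1}]
Condition \eqref{f:L1cond} forces $s>1/2$, and it always holds for $s=2$. In proving its sufficiency we may therefore assume that $1/2<s\leq2$. The bound then follows from \eqref{f:L1upper}, the Cauchy--Schwarz inequality and Lemma \ref{l:sobolev}.

For the necessity we use random signs. Fix a smooth even $2\pi$-periodic function $\eta$, vanishing near $\pi\ZZ$, with $\frac1{2\pi}\int_{-\pi}^\pi|1-\eta|\leq1/8$. Let $(w_n)_{n\geq1}$ be nonnegative and finitely supported, and let $\varepsilon_n$ be independent uniform signs. Define $F\in C_c^\infty((0,2))$ by
\[
M_F(\theta)=2\eta(\theta)\sum_n\varepsilon_nw_n\cos n\theta .
\]
Then $\|F\|_{L^2_s}^2\lesssim\sum_nn^{2s}w_n^2$, and $k=k_F$ is rapidly decreasing. By the choice of $\eta$, $|\mathbb E[\varepsilon_nk(h)]-w_n\delta_{nh}|\leq w_n/4$ for all $n,h\geq1$. Multiplying by $\varepsilon_n$ and taking expectations, we deduce that
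\begin{equation}\label{f:random}
\mathbb E\,\Big|k(n)-\sum_{l\geq1}\mu_l\,k(n+2l)\Big|\geq w_n/2
\end{equation}
for any fixed numbers $\mu_l\geq0$ with $\sum_l\mu_l\leq1$.

Let $a,b\geq1$. The set $\Omega_{y_a}\setminus\Omega_{y_{a-1}}$ has measure $r_a\,m(y_a)$. On this set, \eqref{f:column} gives
\[
m(y_a)\,g_{b-a}=k(a+b)-\sum_{l\geq1}\mu_l\,k(a+b+2l),\qquad\mu_l=\frac{m(y_a)}{m(y_{a+l-1})}-\frac{m(y_a)}{m(y_{a+l})}.
\]
These sets are disjoint, so \eqref{f:random} yields
\[
2\,\mathbb E\|g\|_1\geq\sum_{a,b\geq1}r_aw_{a+b}=\sum_n(\Theta_y(n)-1)\,w_n.
\]
Moreover $\int g_t\,d\nu=k(t)$ by \eqref{f:column}, so $2\,\mathbb E\|g\|_1\geq\sum_nw_n$ as well. The assumed $L^1$ bound therefore implies
\[
\sum_n\Theta_y(n)\,w_n\lesssim K\Big(\sum_nn^{2s}w_n^2\Big)^{1/2},
\]
uniformly in $y$. By duality, \eqref{f:L1cond} holds.

Since $\Theta_y$ is nondecreasing, \eqref{f:L1cond} implies $\sup_y\Theta_y(n)=O(n^{s-1/2})$. Conversely, this estimate implies \eqref{f:L1cond} with any larger exponent. The formula for the threshold follows.

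Finally, the threshold is $1/2$ on $\ZZ$. Given $\vartheta\in(0,1]$, consider the flow tree in which the vertices of depth $\lfloor h^{1/\vartheta}\rfloor$, $h\in\NN$, have two successors of equal measure, and all other vertices have one. The largest number of these depths in an interval of length $n$ is comparable to $n^\vartheta$. Hence $\sup_y\Theta_y(n)\approx n^\vartheta$, and the threshold is $1/2+\vartheta$.
\end{proof}

\end{document}
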